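\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\nph}{\varphi}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ph}{\mathrm{ph}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\mlim}{m-lim}

\begin{document}

\title{Positive local operator multipliers without dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Steen, Todorov and Turowska that
characterises completely positive local operator multipliers by
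approximation from a canonical cone. The Kraus operators of a multiplier
are obtained, on all corners at once, from an orthonormal basis of a single
Hilbert space, and no dilation or lifting theorem is used. The approximants
can be taken to form a sequence of bounded operators. The same construction
yields the lifting theorem of these authors and their description of
positive local Schur multipliers. We also reduce their unbounded Stinespring
theorem to the classical one by a rescaling.
\end{abstract}

\maketitle

\section{Introduction}

A function $\nph$ of two variables is a Schur multiplier if multiplication of
integral kernels by $\nph$ is bounded for the operator norm. By the work of
A. Grothendieck \cite{gro} and V. V. Peller \cite{peller}, these are the
functions of the form $(a(x),b(y))_{\ell^2}$ with $a$ and $b$ essentially
bounded. Dropping the boundedness of $a$ and $b$ leads to the local Schur
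multipliers of V. S. Shulman, I. G. Todorov and L. Turowska \cite{closable}.
Replacing functions by elements of a tensor product of operator algebras
leads to the operator multipliers of E. Kissin and V. S. Shulman \cite{ks},
studied further in \cite{jtt}.

N. M. Steen, I. G. Todorov and L. Turowska combined the two extensions in
\cite{stt}. Their paper culminates in the following characterisation
\cite[Theorem 6.4]{stt}: an operator affiliated with
$\cl M^o\bar\otimes\cl M$, where $\cl M$ is a von Neumann algebra, is a
completely positive local multiplier precisely when a single net approximates
it, on each of an increasing sequence of corners, by finite sums
$\sum_k b_k^{\dd}\otimes b_k^*$. The difficulty is to make the choices on
different corners compatible. In \cite{stt}, one starts from a modular
Stinespring representation on each corner, makes it minimal, proves a lifting
theorem for minimal representations, and iterates the lifting. A second route
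given there passes through an unbounded version of Stinespring's theorem.

In this note we prove the characterisation directly (Theorem \ref{th_main}).
One positive form, defined on the union of the corners, produces a Hilbert
space, and every orthonormal basis of that space gives Kraus operators for all
corners simultaneously. A one-line identity shows that on each corner these
operators come from $\cl M$. The entire proof consists of Proposition
\ref{p_key}, the opening of Section \ref{s_lom} up to Lemma \ref{l_lim}, and
Section \ref{s_pos}. It uses the theorems of Riesz and Parseval and basic
facts about commutants. It also gives slightly more than \cite{stt}, since the
net of unbounded operators is replaced by a sequence in
$\cl M^o\odot\cl M$.

The remaining arguments, none of which is needed for Theorem \ref{th_main},
give short proofs of the other representation theorems of \cite{stt}: the
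unbounded Stinespring theorem (Section \ref{s_unb}), the lifting theorem
(Section \ref{s_lift}), and the characterisations of positive local Schur
multipliers (Section \ref{s_schur}) and of general local operator multipliers
(Section \ref{s_lom}). The last of these requires a correction to a definition
(Remark \ref{r_cover}). We do not revisit the applications to Toeplitz
multipliers and divided differences. All references to \cite{stt} are to its
arXiv version.

The form that we use is the infinite dimensional version of Choi's matrix
\cite{choi}. The idea of deriving the Kraus decomposition \cite{kraus} from an
orthonormal basis of its completion is taken from A. S. Holevo
\cite[Section 2]{holevo}, who treated quantum channels. Related constructions
appear in \cite{ab} for maps whose values are forms, and recently in
\cite{dahya,lammert,tian}; in particular, \cite{lammert} obtains compatible
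decompositions on increasing finite dimensional subspaces. What we add is the
observation that modularity is already visible in the form, as identity
\eqref{eq_bal}, and that this removes the compatibility problem altogether.

\medskip

Hilbert spaces are separable, except possibly the space $K$ in Theorem
\ref{th_st}, and inner products are linear in the first variable. We write
$\cl B$, $\cl K$, $\cl C_2$ and $\cl F$ for the bounded, compact,
Hilbert--Schmidt and finite rank operators, all taken with the operator norm,
and $\eta\xi^*$ for the operator $\zeta\mapsto(\zeta,\xi)\eta$. For a
projection $p$, we identify $\cl B(pH)$ with $p\cl B(H)p$. Series of operators
converge in the weak operator topology. The symbols $\odot$ and $\bar\otimes$
denote the algebraic and the von Neumann tensor products. For a von Neumann
algebra $\cl R$, the set $\Aff\cl R$ consists of the closed densely defined
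operators $T$ with $rT\subseteq Tr$ for all $r\in\cl R'$. We recall
\cite[Proposition II.3.10]{tak} that, for a projection $p\in\cl R'$,
\begin{equation}\label{eq_comm}
(p\cl R'p)'=\cl Rp\quad\text{on the range of }p.
\end{equation}

\section{Unbounded completely positive maps}\label{s_unb}

This section contains the construction on which the paper rests. We fix a
unital C*-algebra $\cl D\subseteq\cl B(H)$ and projections $p_n\in\cl D$
increasing to $I$, and set
$$H_n=p_nH,\qquad H_0=\cup_{n\geq 1}H_n,\qquad \cl D_n=p_n\cl Dp_n.$$

\begin{proposition}\label{p_key}
Let $\Phi$ be a linear map on $\cup_n\cl F(H_n)$ that restricts, for each $n$,
to a bounded completely positive $\cl D_n$-bimodule map
$\Phi_n:\cl F(H_n)\to\cl B(H_n)$. Then there are countably many linear maps
$a_k:H_0\to H_0$ such that, for each $n$, the restrictions
$a_{k,n}=a_k|_{H_n}$ belong to $\cl B(H_n)$, commute with $\cl D_n$, and
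satisfy
\begin{equation}\label{eq_kraus}
\sum_k a_{k,n}^*a_{k,n}\leq\|\Phi_n\|p_n,\qquad
\Phi(x)=\sum_k a_{k,n}^*xa_{k,n},\quad x\in\cl F(H_n).
\end{equation}
\end{proposition}

\begin{proof}
For $\xi_i,\eta_i\in H_0$, $i=1,\dots,l$, the matrix
$(\eta_i\eta_j^*)_{i,j}$ is positive, so
$\sum_{i,j}(\Phi(\eta_i\eta_j^*)\xi_j,\xi_i)\geq0$. Taking the quotient and
completion for this positive form, we obtain a Hilbert space $E$, densely
spanned by vectors $[\xi,\eta]$ that are linear in $\xi\in H_0$ and conjugate
linear in $\eta\in H_0$, with
\begin{equation}\label{eq_form}
([\xi,\eta],[\xi',\eta'])=(\Phi(\eta'\eta^*)\xi,\xi').
\end{equation}
For $\xi,\eta\in H_n$ we have
$\|[\xi,\eta]\|\leq\|\Phi_n\|^{1/2}\|\xi\|\|\eta\|$; in particular, $E$ is
separable. If $r\in\cup_n\cl D_n$ then
$\Phi(\eta'\eta^*)r=\Phi(\eta'(r^*\eta)^*)$, by modularity on a sufficiently
large corner. Hence, by \eqref{eq_form},
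\begin{equation}\label{eq_bal}
[r\xi,\eta]=[\xi,r^*\eta],\qquad \xi,\eta\in H_0,\ r\in\cup_n\cl D_n.
\end{equation}

Let $(e_k)$ be any orthonormal basis of $E$. By the Riesz theorem, there are
$a_{k,n}\in\cl B(H_n)$ with
\begin{equation}\label{eq_def}
(a_{k,n}\xi,\eta)=([\xi,\eta],e_k),\qquad \xi,\eta\in H_n.
\end{equation}
By \eqref{eq_bal}, $a_{k,n}$ commutes with $\cl D_n$. Thus, for $m\geq n$, the
operator $a_{k,m}$ commutes with $p_n$, and \eqref{eq_def} shows that it
extends $a_{k,n}$. This defines $a_k$ on $H_0$.

For $x=\eta'\eta^*$ and $\xi,\xi',\eta,\eta'\in H_n$, Parseval's identity gives
$$(\Phi(x)\xi,\xi')=\sum_k(a_k\xi,\eta)\overline{(a_k\xi',\eta')}
=\sum_k(xa_k\xi,a_k\xi'),$$
and the second formula in \eqref{eq_kraus} follows by linearity. If
$x\leq p_n$ is a finite rank projection, we get
$\sum_k\|xa_k\xi\|^2\leq\|\Phi_n\|\|\xi\|^2$. Letting $x$ increase to $p_n$
proves the first formula.
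\end{proof}

When convenient, we append zeros so that $k$ runs through $\bb N$. The next
corollary contains Theorems 2.2 and 3.5 of \cite{stt}; for part (i) of the
former, take $\cl D=C^*(I,p_1,p_2,\dots)$.

\begin{corollary}
Each $a_k$ is closable, and its closure is affiliated with $\cl D'$. If $\Phi$
is defined on $\cup_n\cl C_2(H_n)$ or on $\cup_n\cl K(H_n)$, and is bounded on
each corner, then \eqref{eq_kraus} holds for all $x$ in $\cl C_2(H_n)$ or
$\cl K(H_n)$, respectively.
\end{corollary}

\begin{proof}
For $\xi\in H_0$ and $\eta\in H_n$ we have
$(a_k\xi,\eta)=(\xi,a_{k,n}^*\eta)$, so $a_k^*$ is densely defined. If
$r\in\cl D$ and $\xi\in H_0$, then $a_kp_mr\xi=p_mra_k\xi$ for all large $m$.
Letting $m\to\infty$, we see that the closure of the graph of $a_k$ is
invariant under $r\oplus r$. By strong density, the same holds for
$r\in\cl D''$. The last assertion follows by norm continuity, in view of the
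bound in \eqref{eq_kraus}.
\end{proof}

We turn to \cite[Theorem 2.1]{stt}, where the domain is an arbitrary
pre-C*-algebra. Here it is enough to absorb the growth of the map into a
diagonal weight, a familiar device (compare \cite[Section 2]{holevo} and
\cite[Proposition 5.6]{stt}). We use the classical theorem of Stinespring
\cite[Theorem IV.3.6]{tak}: a completely positive map $\Psi$ from a C*-algebra
$\cl B$ into $\cl B(H)$ has the form $W^*\pi(\cdot)W$, where $\pi$ is a
$*$-representation on a Hilbert space $K$, $W\in\cl B(H,K)$, and
$\pi(\cl B)WH$ is total in $K$.

\begin{theorem}\label{th_st}
Let $\cl A$ be a dense $*$-subalgebra of a C*-algebra $\cl B$, and let $(p_k)$
be increasing projections in the multiplier algebra of $\cl B$ with
$p_k\cl A\cup\cl Ap_k\subseteq\cl A$ and $\cl A=\cup_kp_k\cl Ap_k$. Let
$(q_k)$ be projections on $H$ increasing to $I$, and put $\cl X=\cup_kq_kH$.
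Let $\Phi$ be a linear map from $\cl A$ to the linear operators on $\cl X$
such that
$$\Phi(p_kap_m)=q_k\Phi(a)q_m,\qquad
\sum_{i,j}(\Phi(a_i^*a_j)\xi_j,\xi_i)\geq0$$
for all $k,m$, all $a\in\cl A$, and all finite families $a_i\in\cl A$,
$\xi_i\in\cl X$. The following are equivalent:

(i) $\Phi$ is bounded on every $p_k\cl Ap_k$;

(ii) there are a bounded $*$-representation $\pi:\cl A\to\cl B(K)$ and a linear
map $V:\cl X\to K$, bounded on every $q_kH$, such that
$(\Phi(a)\xi,\eta)=(\pi(a)V\xi,V\eta)$ for $a\in\cl A$ and $\xi,\eta\in\cl X$.

In this case, $V$ can be taken closable.
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) The norm of $\Phi$ on $p_k\cl Ap_k$ is at most
$\|\pi\|\|Vq_k\|^2$.

(i)$\Rightarrow$(ii) Let $C_k\geq1$ be a bound for $\Phi$ on $p_k\cl Ap_k$. Put
$q_0=0$, $f_k=q_k-q_{k-1}$ and $D=\sum_k2^{-k}C_k^{-1}f_k$. Then $D$ maps each
$q_kH$ bijectively onto itself. With $m=\max(j,k)$,
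$$\|f_j\Phi(a)f_k\|\leq\|\Phi(p_map_m)\|\leq C_jC_k\|a\|,\qquad a\in\cl A.$$
Hence $\Psi(a)=D\Phi(a)D$ satisfies
$\|\Psi(a)\|\leq\sum_{j,k}2^{-j-k}\|a\|=\|a\|$. By continuity, $\Psi$ extends to
a completely positive map on $\cl B$. Write $\Psi=W^*\pi(\cdot)W$ as above.
Then $V=WD^{-1}|_{\cl X}$ satisfies (ii). The identity in (ii) shows that
$\pi(a)V\xi\in\dom(V^*)$ for $a\in\cl A$ and $\xi\in\cl X$. These vectors are
total in $K$, because $V\cl X=W\cl X$. Thus $V$ is closable.
\end{proof}

\section{Lifting of minimal representations}\label{s_lift}

We show that the lifting theorem \cite[Theorem 3.4]{stt} amounts to the
extension of an orthonormal set to a basis.

Let $V=(v_i)_{i\in\Lambda}:H\to H\otimes\ell^2(\Lambda)$ be a bounded column.
The representation $x\mapsto V^*(x\otimes1)V$ of a map on $\cl K(H)$ is
\emph{minimal} if $(\cl K(H)\otimes1)VH$ is total in
$H\otimes\ell^2(\Lambda)$. Put $v(\xi,\eta)=((v_i\xi,\eta))_{i\in\Lambda}$.
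Since $(\zeta\eta^*\otimes1)V\xi=\zeta\otimes v(\xi,\eta)$, minimality means
that the vectors $v(\xi,\eta)$ are total in $\ell^2(\Lambda)$.

\begin{theorem}
Let $\cl D\subseteq\cl B(H)$ be a unital C*-algebra, $p\in\cl D$ a non-zero
projection, and $\Phi:\cl K(H)\to\cl B(H)$ a completely positive
$\cl D$-bimodule map. Suppose that a column $(v_i)_{i\in\Lambda}$ in
$\cl B(pH)$ gives a minimal representation of $\Phi|_{\cl K(pH)}$. Then there
are a countable set $\Gamma\supseteq\Lambda$ and a column
$(w_k)_{k\in\Gamma}$ in $\cl D'$, giving a minimal representation of $\Phi$,
such that $w_k|_{pH}=v_k$ for $k\in\Lambda$ and $w_k|_{pH}=0$ for
$k\notin\Lambda$.
\end{theorem}

\begin{proof}
Construct $E$ as in Proposition \ref{p_key}, with $p_1=p$ and $p_n=I$ for
$n\geq2$. For vectors in $pH$,
$$(v(\xi,\eta),v(\xi',\eta'))=(\Phi(\eta'\eta^*)\xi,\xi')
=([\xi,\eta],[\xi',\eta']).$$
By minimality, $v(\xi,\eta)\mapsto[\xi,\eta]$ extends to an isometry
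$\ell^2(\Lambda)\to E$. Complete the image $(e_k)_{k\in\Lambda}$ of the standard
basis to an orthonormal basis $(e_k)_{k\in\Gamma}$ of $E$, and let
$w_k\in\cl D'$ be the operators defined by \eqref{eq_def}. That formula gives
the stated restrictions to $pH$. The vectors $w(\xi,\eta)$, $\xi,\eta\in H$,
are the coordinate sequences of the vectors $[\xi,\eta]$, so they are total in
$\ell^2(\Gamma)$.
\end{proof}

\section{Positivity for local Schur multipliers}\label{s_schur}

We next treat the commutative case \cite[Theorem 4.4]{stt}. Let $(X,\mu)$ be a
standard $\sigma$-finite measure space. We write $M_f$ for multiplication by
$f$ on $L^2(X)$, and $(T_h\xi)(y)=\int h(x,y)\xi(x)\,d\mu(x)$ for
$h\in L^2(X\times X)$. A function $\nph\in L^\infty(X\times X)$ is a
\emph{positive Schur multiplier} if the map $S_\nph:T_h\mapsto T_{\nph h}$ is
positive and bounded in the operator norm. A measurable function is a
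\emph{positive local Schur multiplier} if it restricts to a positive Schur
multiplier on each $X_n\times X_n$, for some increasing measurable sets $X_n$
whose union has null complement.

\begin{theorem}
A measurable function $\nph$ on $X\times X$ is a positive local Schur multiplier
if and only if $\nph(x,y)=(a(x),a(y))_{\ell^2}$ almost everywhere, for some
measurable $a:X\to\ell^2$.
\end{theorem}

\begin{proof}
Suppose that $a=(a_k)$ is given, and let $X_n=\{x:\|a(x)\|^2\leq n\}$. On
$\cl C_2(L^2(X_n))$ we have $S_\nph(T)=\sum_kM_{a_k}^*TM_{a_k}$, which is a
positive map of norm at most $n$.

For the converse, we may shrink the sets $X_n$ so that they have finite measure.
Let $H_n=L^2(X_n)$, let $\cl D$ be the algebra of all bounded multiplication
operators, and put $u=\chi_{X_n}$. The map $S_\nph$ is $\cl D_n$-bimodular on
$\cl F(H_n)$. Following the cyclic vector argument of \cite{smith}, we note
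that, for $\eta_i\in L^\infty(X_n)$ and $\xi_i\in H_n$,
$$\sum_{i,j}(S_\nph(\eta_i\eta_j^*)\xi_j,\xi_i)
=(S_\nph(uu^*)\zeta,\zeta)\geq0,\qquad \zeta=\sum_j\overline{\eta_j}\xi_j.$$
By continuity, the left hand side is non-negative for all $\eta_i\in H_n$. Every
positive matrix over $\cl F(H_n)$ is a sum of matrices $(\eta_i\eta_j^*)_{i,j}$,
so $S_\nph$ is completely positive on $\cl F(H_n)$.

Apply Proposition \ref{p_key}. Since $\cl D_n$ is maximal abelian on $H_n$, each
$a_k$ is multiplication by a measurable function, again denoted $a_k$, and
$\sum_k|a_k|^2$ is essentially bounded on each $X_n$. Put $a=(a_k)$. Formula
\eqref{eq_kraus} for the operator $uu^*$, together with dominated convergence,
shows that the kernels $\nph(x,y)$ and $(a(x),a(y))_{\ell^2}$ define the same
operator on $H_n$. Hence they agree almost everywhere on each $X_n\times X_n$.
\end{proof}

\section{Approximation of local operator multipliers}\label{s_lom}

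We first set up the notation of \cite{stt} for operator multipliers. Let
$H^{\dd}$ be the dual of $H$, let $\xi^{\dd}=(\cdot,\xi)$, and let $a^{\dd}$ be
the dual of an operator $a$. For a von Neumann algebra $\cl M$ on $H$, put
$\cl M^o=\{a^{\dd}:a\in\cl M\}$. The unitary $\xi^{\dd}\otimes\eta\mapsto\eta\xi^*$
from $H^{\dd}\otimes K$ onto $\cl C_2(H,K)$ carries each
$\psi\in\cl B(H^{\dd}\otimes K)$ to a map $S_\psi$ on $\cl C_2(H,K)$, and
\begin{equation}\label{eq_S}
S_{a^{\dd}\otimes b}(x)=bxa,\qquad
(\psi(\eta^{\dd}\otimes\eta'),\xi^{\dd}\otimes\xi')=(S_\psi(\eta'\eta^*)\xi,\xi').
\end{equation}
We call $\psi$ a \emph{c.b.\ multiplier} if $S_\psi$ is completely bounded for
the operator norm. For $\psi\in\cl B(H^{\dd})\odot\cl B(K)$, let
$$\|\psi\|_{\ph}=\inf\Big\{\Big\|\sum a_k^*a_k\Big\|^{1/2}
\Big\|\sum b_kb_k^*\Big\|^{1/2}:\psi=\sum a_k^{\dd}\otimes b_k\Big\}.$$
The notation $\psi=\mlim_\nu\psi_\nu$ means that $\psi\in\cl B(H^{\dd}\otimes K)$,
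that $\sup_\nu\|\psi_\nu\|_{\ph}<\infty$, and that
$(\psi_\nu\zeta,\zeta')\to(\psi\zeta,\zeta')$ for all elementary tensors
$\zeta,\zeta'$. By \eqref{eq_S}, the last condition says that
$S_{\psi_\nu}(x)\to S_\psi(x)$ weakly for every $x$ of finite rank.

Let $\cl M\subseteq\cl B(H)$ and $\cl N\subseteq\cl B(K)$ be von Neumann algebras,
$\cl R=\cl M^o\bar\otimes\cl N$ and $\nph\in\Aff\cl R$. Let $P=p^{\dd}\otimes q$,
where $p\in\cl M'$ and $q\in\cl N'$ are projections, and suppose that $\dom(\nph)$
contains the range of $P$. Then $\nph P$ is bounded, extends $P\nph$, and commutes
with $P\cl R'P$. We regard it as an operator on the range of $P$. It belongs to
$\cl RP$ by \eqref{eq_comm}, and \eqref{eq_S} gives
\begin{equation}\label{eq_mod}
S_{\nph P}(txs)=tS_{\nph P}(x)s,\qquad s\in p\cl M'p,\ t\in q\cl N'q.
\end{equation}
An operator $T$ is \emph{associated} with $\cl R$ with respect to a family of
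such projections if, for each $P$ in the family, $\dom(T)$ contains the range of
$P$, and $TP$ and $PT$ are given by elements of $\cl RP$. We have just seen that,
for $T\in\Aff\cl R$, the condition on the domain suffices.

\begin{lemma}\label{l_lim}
If $\psi=\mlim_\nu\psi_\nu$, then $\psi$ is a c.b.\ multiplier. If, in addition,
$H=K$ and every $S_{\psi_\nu}$ is completely positive, then so is $S_\psi$.
\end{lemma}

\begin{proof}
Writing $\sum b_kxa_k$ as the product of a row, an ampliation of $x$ and a column,
we get $\|S_{\psi_\nu}\|_{\rm cb}\leq\|\psi_\nu\|_{\ph}$. Norm bounds and
positivity pass to weak limits, so both conclusions hold on matrices with entries
of finite rank. Any matrix over $\cl C_2$ is a Hilbert--Schmidt limit of its
finite rank compressions, which have no larger operator norm and are positive if
the matrix is. Since $S_\psi$ is continuous in the Hilbert--Schmidt norm, the
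lemma follows.
\end{proof}

The rest of this section concerns \cite[Theorem 5.8]{stt} and is not used later.
A sequence of commuting projections $p_n\in\cl M'$ has a joint spectral measure
$\mathsf E$ on $\Omega=\{0,1\}^{\bb N}$, with $p_n=\mathsf E(\{x:x_n=1\})$. Let
$\mathsf F$ correspond likewise to commuting projections $q_n\in\cl N'$. We call
$(p_n\otimes q_n)$ a \emph{marginal cover} if there are Borel sets
$X,Y\subseteq\Omega$, with $\mathsf E(X)=I$ and $\mathsf F(Y)=I$, such that the
open sets $U_n=\{(x,y):x_n=y_n=1\}$ cover $X\times Y$. This is the analogue of the
covers used for local Schur multipliers in \cite{closable}.

As in \cite{stt}, we use the theorem of Haagerup and Smith
\cite[Theorem 3.1]{smith}: a completely bounded $\cl N',\cl M'$-bimodule map
$\cl K(H,K)\to\cl B(H,K)$ has the form $x\mapsto\sum_kb_kxa_k$, for a bounded
column $(a_k)$ in $\cl M$ and a bounded row $(b_k)$ in $\cl N$. (For $H\neq K$,
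view $\cl K(H,K)$ as a corner of $\cl K(H\oplus K)$.)

\begin{theorem}\label{th_cb}
For $\nph\in\Aff\cl R$, the following are equivalent:

(i) there is a marginal cover $(p_n\otimes q_n)$ such that each
$\nph(p_n^{\dd}\otimes q_n)$ is a c.b.\ multiplier;

(ii) there are projections $p_n\in\cl M'$ and $q_n\in\cl N'$, increasing to the
identities, such that each $\nph(p_n^{\dd}\otimes q_n)$ is a c.b.\ multiplier;

(iii) there are sequences of mutually orthogonal projections $e_i\in\cl M'$ and
$f_j\in\cl N'$, each with sum $I$, and a net $(\nph_\nu)$ associated with $\cl R$
with respect to the projections $P_{ij}=e_i^{\dd}\otimes f_j$, such that
$\nph_\nu P_{ij}\in\cl M^oe_i^{\dd}\odot\cl Nf_j$ and
$\nph P_{ij}=\mlim_\nu\nph_\nu P_{ij}$ for all $i,j$.
\end{theorem}

\begin{proof}
Complete boundedness clearly passes to smaller corners and to finite sums of blocks.

(i)$\Rightarrow$(ii) This is the compactness argument of
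\cite[Lemma 3.4]{closable}. By regularity, choose increasing compact sets
$X_m\subseteq X$ and $Y_m\subseteq Y$ such that $\mathsf E(X_m)$ and
$\mathsf F(Y_m)$ increase to the identities. For each $m$, finitely many sets
$U_1,\dots,U_l$ cover $X_m\times Y_m$. Partitioning $X_m$ and $Y_m$ by their first
$l$ coordinates splits $\mathsf E(X_m)\otimes\mathsf F(Y_m)$ into finitely many
blocks, each below some $p_n\otimes q_n$.

(ii)$\Rightarrow$(i) Take $X=Y$ to be the set of sequences that are eventually $1$.

(ii)$\Rightarrow$(iii) Put $e_i=p_i-p_{i-1}$ and $f_j=q_j-q_{j-1}$, with
$p_0=q_0=0$. By \eqref{eq_mod}, \eqref{eq_comm} and the Haagerup--Smith theorem,
$S_{\nph P_{ij}}(x)=\sum_kb_{ijk}xa_{ijk}$ for a bounded column $(a_{ijk})_k$ in
$\cl Me_i$ and a bounded row $(b_{ijk})_k$ in $\cl Nf_j$. The bounded operators
$\nph_N=\sum_{i,j,k\leq N}a_{ijk}^{\dd}\otimes b_{ijk}$ commute with every $P_{ij}$,
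and $\nph_NP_{ij}=\sum_{k\leq N}a_{ijk}^{\dd}\otimes b_{ijk}$ once $N\geq i,j$.
Thus they satisfy (iii).

(iii)$\Rightarrow$(ii) Apply Lemma \ref{l_lim} to each block, and put
$p_n=\sum_{i\leq n}e_i$ and $q_n=\sum_{j\leq n}f_j$.
\end{proof}

\begin{remark}\label{r_cover}
In the arXiv version of \cite{stt}, the cover in (i) is only required to satisfy
$\vee_np_n\otimes q_n=I$. Under that reading, (i) does not imply (ii). Indeed, let
$\cl M=\cl N=L^\infty[0,1]$ and let $\nph$ be the characteristic function of
$\{x<y\}$. It is constant on the rectangles $[0,t]\times(t,1]$ and
$(t,1]\times[0,t]$, $t\in\bb Q\cap(0,1)$, whose union has full measure. If (ii)
held, $\nph$ would be a Schur multiplier on $\alpha\times\alpha$ for some $\alpha$
of positive measure. Cut $\alpha$ into $2l$ consecutive pieces of positive measure,
and use the odd ones for $x$ and the even ones for $y$. This bounds the triangular
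truncation of $l\times l$ matrices independently of $l$, whereas its norm is of
order $\log l$ \cite{kp}. The issue does not affect \cite[Theorem 6.4]{stt}, which
is stated for increasing sequences.
\end{remark}

\section{Completely positive local operator multipliers}\label{s_pos}

We are ready for the main result. Fix a von Neumann algebra
$\cl M\subseteq\cl B(H)$ and projections $p_n\in\cl M'$ increasing to $I$. Put
$H_n=p_nH$ and $P_n=p_n^{\dd}\otimes p_n$, and consider the cone
$$\cl P(\cl M)=\Big\{\sum_{k=1}^Nb_k^{\dd}\otimes b_k^*:b_k\in\cl M,\ N\in\bb N\Big\}.$$

\begin{definition}[{\cite[Definition 6.3]{stt}}]
An operator $\nph\in\Aff(\cl M^o\bar\otimes\cl M)$ is a \emph{completely positive
local $\cl M$-multiplier with implementing sequence} $(p_n)$ if it is associated
with $\cl M^o\bar\otimes\cl M$ with respect to $(P_n)$, and each map
$S_{\nph P_n}$ on $\cl C_2(H_n)$ is completely positive and bounded in the
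operator norm.
\end{definition}

The equivalence of (i) and (iii) below is \cite[Theorem 6.4]{stt}. Taking $p_n=I$
in (i) and (ii) recovers the bounded case, \cite[Theorem 6.2]{stt}.

\begin{theorem}\label{th_main}
For $\nph\in\Aff(\cl M^o\bar\otimes\cl M)$, the following are equivalent:

(i) $\nph$ is a completely positive local $\cl M$-multiplier with implementing
sequence $(p_n)$;

(ii) there is a sequence $(\nph_N)$ in $\cl P(\cl M)$ such that
$\nph P_n=\mlim_N\nph_NP_n$ for every $n$;

(iii) there is a net $(\nph_\nu)$ in $\Aff\cl M^o\odot\Aff\cl M$ such that
$\nph_\nu P_n\in\cl P(\cl Mp_n)$ and $\nph P_n=\mlim_\nu\nph_\nu P_n$ for every $n$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) The maps $S_{\nph P_n}$ extend one another and, by
\eqref{eq_mod}, are $p_n\cl M'p_n$-bimodular. Apply Proposition \ref{p_key} with
$\cl D=\cl M'$. By \eqref{eq_comm}, $a_{k,N}\in\cl Mp_N$, so we can choose
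$b_{k,N}\in\cl M$ with $b_{k,N}|_{H_N}=a_{k,N}$. Set
$$\nph_N=\sum_{k=1}^Nb_{k,N}^{\dd}\otimes b_{k,N}^*\in\cl P(\cl M).$$
Fix $n$. For $N\geq n$, the operator $b_{k,N}$ commutes with $p_n$ and restricts
to $a_{k,n}$ on $H_n$, whence
$$\nph_NP_n=\sum_{k=1}^Na_{k,n}^{\dd}\otimes a_{k,n}^*.$$
The first formula in \eqref{eq_kraus} gives
$\|\nph_NP_n\|_{\ph}\leq\|S_{\nph P_n}\|$ for these $N$, and only finitely many
other $N$ remain. The second gives $S_{\nph_NP_n}(x)\to S_{\nph P_n}(x)$ weakly for
$x\in\cl F(H_n)$. Hence $\nph P_n=\mlim_N\nph_NP_n$.

(ii)$\Rightarrow$(iii) We have $\cl P(\cl M)\subseteq\Aff\cl M^o\odot\Aff\cl M$ and
$\cl P(\cl M)P_n=\cl P(\cl Mp_n)$.

(iii)$\Rightarrow$(i) Each $\nph P_n$ is everywhere defined, being an m-limit, so
$\nph$ is associated with $\cl M^o\bar\otimes\cl M$ with respect to $(P_n)$. By
\eqref{eq_S}, every $S_{\nph_\nu P_n}$ has the form $x\mapsto\sum_kb_k^*xb_k$ and is
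therefore completely positive. By Lemma \ref{l_lim}, $S_{\nph P_n}$ is bounded and
completely positive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} S. Alazzawi and B. Baumgartner, \emph{Generalized Kraus operators and
generators of quantum dynamical semigroups}, arXiv:1306.4531.

\bibitem{choi} M.-D. Choi, \emph{Completely positive linear maps on complex
matrices}, Linear Algebra Appl. 10 (1975), 285--290.

\bibitem{dahya} R. Dahya, \emph{The Choi--Cholesky algorithm for completely positive
maps}, arXiv:2603.19444.

\bibitem{gro} A. Grothendieck, \emph{R\'esum\'e de la th\'eorie m\'etrique des
produits tensoriels topologiques}, Bol. Soc. Mat. S\~ao Paulo 8 (1953), 1--79.

\bibitem{holevo} A. S. Holevo, \emph{On the Choi--Jamiolkowski correspondence in
infinite dimensions}, arXiv:1004.0196.

\bibitem{jtt} K. Juschenko, I. G. Todorov and L. Turowska, \emph{Multidimensional
operator multipliers}, Trans. Amer. Math. Soc. 361 (2009), 4683--4720.

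\bibitem{ks} E. Kissin and V. S. Shulman, \emph{Operator multipliers}, Pacific J.
Math. 227 (2006), 109--141.

\bibitem{kraus} K. Kraus, \emph{General state changes in quantum theory}, Ann.
Physics 64 (1971), 311--335.

\bibitem{kp} S. Kwapie\'n and A. Pe{\l}czy\'nski, \emph{The main triangle projection
in matrix spaces and its applications}, Studia Math. 34 (1970), 43--68.

\bibitem{lammert} P. E. Lammert, \emph{Existence of Kraus decomposition in infinite
dimension via strongly-convergent direct process tomography}, arXiv:2608.07207.

\bibitem{peller} V. V. Peller, \emph{Hankel operators in the perturbation theory of
unitary and self-adjoint operators}, Funct. Anal. Appl. 19 (1985), 111--123.

\bibitem{closable} V. S. Shulman, I. G. Todorov and L. Turowska, \emph{Closable
multipliers}, Integral Equations Operator Theory 69 (2011), 29--62.

\bibitem{smith} R. R. Smith, \emph{Completely bounded module maps and the Haagerup
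tensor product}, J. Funct. Anal. 102 (1991), 156--175.

\bibitem{stt} N. M. Steen, I. G. Todorov and L. Turowska, \emph{Local operator
multipliers and positivity}, J. Funct. Anal. 267 (2014), 80--111; arXiv:1206.3889.

\bibitem{tak} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer, New York,
1979.

\bibitem{tian} J. Tian, \emph{A kernel approach to the Stinespring and Kraus
representations}, arXiv:2512.00256.

\end{thebibliography}

\end{document}
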